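\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Right of Reply:\\ Efficient Communication under General Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A receiver consults biased senders who know the state and pay a cost for lying. This paper determines which communication protocols deliver the complete-information outcome when senders can collude. The action set is any compact set of reals. The protocol is any finite deterministic procedure, with rebuttals and mediation allowed. The outcome is attainable in strong equilibrium if and only if every disagreement that the protocol hides from the senders can be answered with an action that deters both sides. Letting one sender reply to an opponent always suffices, in perfect Bayesian equilibrium. With two actions and a fixed agenda, nothing else does. The paper also corrects an earlier impossibility claim about private consultation.
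\end{abstract}

\section{Introduction}

A decision-maker who relies on interested advisers faces two losses. She may be misled, and the advisers may spend resources trying to mislead her. \citet{V26} asks how consultation should be organized so that neither loss occurs, even if advisers coordinate. He studies a choice between two actions and \emph{minimal} protocols, in which each adviser speaks once and the reports are either all private or all public. His analysis singles out \emph{public advocacy}: two advisers with opposite biases speak in turn, and the second hears the first.

Many procedures are not minimal. People speak several times, some reports circulate while others stay confidential, and a chair decides whom to hear next. Many decisions also have more than two alternatives. This paper removes both restrictions and gives a necessary and sufficient condition for efficiency.

The condition concerns one kind of play. Suppose that the senders who want higher actions always claim one state, and those who want lower actions always claim a lower state. Call this dispute \emph{hidden} if nobody sees anything that contradicts his own claim. The receiver then cannot tell which side is lying, so she needs a single action that deters both. The main result, Proposition~\ref{p:all}, shows that this is the only obstacle. A protocol has an efficient equilibrium that no coalition can upset if and only if every hidden dispute has such an action.

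The answer is especially simple for \emph{agendas}, which fix in advance who speaks when and who sees which reports. An agenda grants a \emph{right of reply} if some sender sees a report of an opponent before speaking. A right of reply yields an efficient perfect Bayesian equilibrium for every compact action set, however large the biases and however small the costs of lying (Proposition~\ref{p:reply}). Without one, all disputes are hidden. This gives the exact condition under which public advocacy is indispensable (Proposition~\ref{p:agenda}). With two actions it always is: every efficient and collusion-proof agenda contains public advocacy, and its other turns can be deleted.

The notion of collusion needs care. Under the literal definition of coalition-proofness, the uniqueness claim in \citet{V26} fails. Private consultation of three or more senders always passes the test, because the receiver can arrange that no successful lie is the cheapest one (Proposition~\ref{p:private}). Uniqueness is restored, now among all agendas, once arbitrarily small savings are not allowed to break up a collusive agreement (Proposition~\ref{p:eps}).

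Section~\ref{s:lit} discusses earlier work, Section~\ref{s:model} sets up the model, and Section~\ref{s:main} proves the characterization. Section~\ref{s:disc} compares notions of collusion, and Section~\ref{s:conc} closes. The Appendix studies sequential rationality under mediation.

\section{Literature}\label{s:lit}

The closest paper is \citet{V26}.\footnote{Result numbers refer to the arXiv version of that paper.} The question, the notion of efficiency, and the idea of placing the burden of proof on the second speaker are his. He also shows by example that a third action can make private consultation efficient, and suggests that uniqueness requires a liability condition. Proposition~\ref{p:agenda} gives the exact condition for ordered actions. Before him, \citet{EF09} constructed a truthful equilibrium in a particular model of sequential testimony with a continuum of actions. Proposition~\ref{p:reply} needs no functional form, no convexity of costs, and no monotonicity of payoffs in the action.

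The model belongs to the literature on lying costs \citep{KOS07,K09}. Simultaneous reports by opposed senders are studied by \citet{V23} and \citet{SV26}. The latter also obtain a truthful equilibrium with three or more senders, by making unilateral deviations ineffective. Those papers keep two actions and a given timing.

The necessity argument below adapts a familiar idea: one profile of reports may result from lies by either of two groups. In cheap talk with two simultaneous senders, this idea gives the conditions for full revelation in \citet{B02} and \citet{AT08}. \citet{AGT23} use it to characterize the outcomes that resist coalitions when there are two actions and one round of costless messages. Here it is applied to costly reports and arbitrary sequential procedures, and the main work is to prove sufficiency.

Finally, the value of refuting an opponent is central to \citet{LS95}, and rebuttals in cheap talk appear in \citet{KM01}. Challenges that pay only against false claims go back to \citet{MR88}; \citet{KT12} study implementation when the necessary preference reversals come from costly evidence. In contrast to that implementation literature, the receiver here does not commit, and only one equilibrium is required to be efficient.

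\section{The model}\label{s:model}

A finite set $S$ of senders observes a state $\theta\in\mathbb R$, drawn from a distribution with full support. The receiver does not observe it. She chooses an action from a compact set $A\subset\mathbb R$ with at least two elements.

\emph{Payoffs.---} Knowing the state, the receiver would optimally choose $\alpha(\theta)$, where $\alpha:\mathbb R\to A$ is nondecreasing and onto. Sender $j$'s payoff $u_j(a,\theta)$ is continuous in $a$ and has \emph{increasing differences}: $u_j(a',\theta)-u_j(a,\theta)$ is nondecreasing in $\theta$ whenever $a'>a$. Senders form two \emph{camps}, $S^+$ and $S^-$, one of which may be empty. There is a $\gamma>0$ such that, for every $\theta$,
\begin{equation}\label{e:bias}
\begin{aligned}
u_j(a,\theta-\gamma)&<u_j(\alpha(\theta),\theta-\gamma) &&\text{if } j\in S^+ \text{ and } a<\alpha(\theta),\\
u_j(a,\theta+\gamma)&<u_j(\alpha(\theta),\theta+\gamma) &&\text{if } j\in S^- \text{ and } a>\alpha(\theta).
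\end{aligned}
\end{equation}
Thus $S^+$ is biased upward and $S^-$ downward. By increasing differences, the first ranking holds in all states above $\theta-\gamma$, and the second in all states below $\theta+\gamma$.

\emph{Costly talk.---} Reports are real numbers. Report $r$ costs sender $j$ the amount $C_j(r,\theta)$. The function $C_j$ is continuous and vanishes when $r=\theta$. It strictly increases when either argument moves away from the other, and it tends to infinity as $|r|\to\infty$. A sender receives $u_j$ minus the sum of the costs of his reports.

\emph{Protocols and strategies.---} A \emph{history} is a finite sequence of reports. After each history, a \emph{protocol} either stops, or calls on one sender and gives him a private message. These choices are arbitrary functions of the history, and one may think of them as made by a mediator. There is at least one call, and there are at most $T<\infty$. Simultaneous reporting is the case of uninformative messages. A sender's \emph{view} lists the messages he has received and the reports he has made. His strategy assigns a report to each view and state. The receiver sees the terminal history $z$ and chooses $\beta(z)\in A$. All strategies are pure.

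\emph{Equilibrium.---} Let $h(\theta)$ be the terminal history in which every report is $\theta$; call such histories \emph{truthful}. A strategy profile is \emph{efficient} if, in every state $\theta$, play is $h(\theta)$ and $\beta(h(\theta))=\alpha(\theta)$. An efficient profile is a \emph{strong equilibrium} \citep{A59} if in no state can a nonempty set of senders change their strategies so that each of them strictly gains. It is a \emph{strong PBE} if, in addition, each sender's continuation strategy is optimal in every state and at every view, given his beliefs about the history. Beliefs obey Bayes' rule on the path, and are updated by Bayes' rule from a sender's previous beliefs whenever possible.

The receiver's incentives need no further attention. On the path she gets her best payoff. Off the path, since $\alpha$ is onto, every action is optimal for some point belief.

\subsection{Definitions}

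\emph{Disputes.---} Let $h(x,y)$ be the terminal history reached when $S^+$ always reports $x$ and $S^-$ always reports $y$. A \emph{dispute} is a pair $(x,y)$ with $\alpha(x)>\alpha(y)$, so that $x>y$. A view is \emph{expected at $\theta$} if its owner has it along $h(\theta)$. A dispute is \emph{hidden} if, along $h(x,y)$, all views of $S^+$ are expected at $x$ and all views of $S^-$ are expected at $y$.

\emph{Settlements.---} Let $n_j$ be the number of reports that $j$ makes in $h(x,y)$, and call $j$ a \emph{speaker} if $n_j\geq1$. An action $a$ \emph{settles} the dispute $(x,y)$ if both of the following hold:
\begin{align}
a=\alpha(y),\ \text{ or }\ u_j(a,y)-n_jC_j(x,y)&\leq u_j(\alpha(y),y)\ \text{ for some speaker } j\in S^+;\label{e:sp}\\
a=\alpha(x),\ \text{ or }\ u_k(a,x)-n_kC_k(y,x)&\leq u_k(\alpha(x),x)\ \text{ for some speaker } k\in S^-.\label{e:sm}
\end{align}
Whichever camp is lying, at least one liar fails to profit.

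\emph{Agendas.---} An \emph{agenda} is a protocol with a fixed sequence of turns. Each turn belongs to a fixed sender, who observes the reports from a fixed set of earlier turns. This set includes his own earlier turns and everything he observed at them. An agenda grants a \emph{right of reply} if some turn observes a turn of the other camp. Minimal protocols are agendas, and public advocacy is the two-turn agenda with a right of reply. Table~\ref{t:sum} summarizes the results.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}p{3.3cm}p{1.4cm}p{6.7cm}l@{}}
\toprule
Protocols & Actions & Necessary and sufficient condition & Result\\
\midrule
All & Any & Every hidden dispute can be settled & Proposition~\ref{p:all}\\
Agendas hearing both camps & Any & There is a right of reply, or every dispute can be settled & Proposition~\ref{p:agenda}\\
Agendas & Two & There is a right of reply & Corollary~\ref{c:two}\\
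Recommendation-based & Two & No dispute is hidden & Proposition~\ref{p:adapt}\\
\bottomrule
\end{tabular}
\caption{Existence of an efficient strong equilibrium (first row) and of an efficient strong PBE (other rows).}\label{t:sum}
\end{table}

\subsection{Discussion of the model}

The environment of \citet{V26} is the case $A=\{a^-,a^+\}$, with $\alpha(\theta)=a^+$ exactly when $\theta\geq0$. Call it the \emph{binary model}, and write $\Delta_j(\theta)=u_j(a^+,\theta)-u_j(a^-,\theta)$. Condition~\eqref{e:bias} then says that $\Delta_j$ is positive in some negative state or negative in some positive state, which is his assumption. Payoffs need not be continuous in the state. The general model also covers quadratic losses with nonzero constant biases, and senders who always want the highest or the lowest action.

One consequence of~\eqref{e:bias} is used throughout. If a coalition gains by deviating from an efficient profile in state $\theta$, then either it lies in $S^+$ and induces an action above $\alpha(\theta)$, or it lies in $S^-$ and induces an action below $\alpha(\theta)$. Reversing the signs of states, reports and actions exchanges the camps, so it is usually enough to treat one of them.

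\section{Communication protocols}\label{s:main}

The analysis begins with the obstacle to efficiency.

\begin{proposition}[Hidden disputes]\label{p:nec}
If a protocol has an efficient strong equilibrium, then every hidden dispute can be settled.
\end{proposition}
\begin{proof}
Let $(x,y)$ be hidden and put $a=\beta(h(x,y))$. In state $y$, let the speakers in $S^+$ always report $x$. By efficiency, members of $S^-$ report $y$ at views expected at $y$. Induction along $h(x,y)$ shows that this history is played. If $S^+$ has no speaker, nobody has deviated and $a=\alpha(y)$. Otherwise one of the deviators does not gain. This is~\eqref{e:sp}. The same argument in state $x$ gives~\eqref{e:sm}.
\end{proof}

Suppose that $A$ is finite, with lowest elements $a_0<a_1$. Say that \emph{liability is limited} if each member of $S^+$ strictly prefers every other action to $a_0$ in some state where $\alpha=a_0$. This holds if $S^+$ always prefers higher actions. By~\eqref{e:bias}, it is automatic when there are two actions.

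\begin{corollary}\label{c:finite}
Let $A$ be finite. If liability is limited, or if the protocol hears only one camp, then some dispute cannot be settled.
\end{corollary}
\begin{proof}
The intervals $\alpha^{-1}(a_0)$ and $\alpha^{-1}(a_1)$ have a common endpoint $\tau$. Let $y$ and $x$ approach $\tau$ within the first and the second interval, keeping at $\tau$ the one whose interval contains it. The cost terms in~\eqref{e:sp} and~\eqref{e:sm} tend to zero, because $n_j\leq T$.

Fix $x_0\in\alpha^{-1}(a_1)$ with $x_0<\tau+\gamma$. For $j\in S^+$ and $y\geq x_0-\gamma$, the gain $u_j(a_1,y)-u_j(a_0,y)$ is at least its value at $x_0-\gamma$, which is positive. Hence $a_1$ eventually violates~\eqref{e:sp}. Symmetrically, $a_0$ eventually violates~\eqref{e:sm}. If a camp is silent, no other action can settle the dispute. If liability is limited, $u_j(a,y)-u_j(a_0,y)$ is eventually bounded below by a positive constant for all $a\neq a_0$ and $j\in S^+$. All these actions then violate~\eqref{e:sp}.
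\end{proof}

Near a threshold of the receiver, a very small lie changes the decision. With limited liability, a protocol must therefore let somebody notice the lie.

\subsection{Public advocacy}

With two actions, a successful reply simply reverses the decision. With many actions, the receiver must also decide how far to move. An extreme response may hurt the replier so much that he keeps quiet, while a mild one may leave the first speaker with a profit. The next proof lets the replier choose among actions, using his one report both to select an action and to pay for it.

\begin{proposition}[Right of reply]\label{p:reply}
Every agenda with a right of reply has an efficient strong PBE. In particular, public advocacy has one.
\end{proposition}
\begin{proof}
By symmetry, suppose that turn $t$ of sender $k\in S^-$ observes turn $s$ of a member of $S^+$. Write $u=u_k$ and $C=C_k$. For each claim $x$ we construct a function $\phi_x:\mathbb R\to A$ and replies $\rho(x,\theta)$ such that
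\begin{enumerate}[label=(\alph*),noitemsep]
\item $\rho(x,\theta)$ maximizes $W(r,\theta):=u(\phi_x(r),\theta)-C(r,\theta)$ over $r\in\mathbb R$;
\item $\phi_x(\rho(x,\theta))\leq\alpha(\theta)$;
\item $\rho(x,x)=x$ and $\phi_x(x)=\alpha(x)$.
\end{enumerate}

\emph{Step 1: preliminaries.} Fix $x$. Put $\bar a=\alpha(x)$ and $g(a)=u(a,x)-u(\bar a,x)$. Let $b\leq\bar a$ be the smallest action with $g(b)\geq0$, and let $m\leq x$ solve $C(m,x)=g(b)$. Let $q(r)$ be the smallest maximizer of $u(\cdot,r)$ on $B=\{a\in A: a\leq b\}$, and put $d(r)=u(q(r),r)-u(b,r)\geq0$. Then $q(x)=b$. The function $d$ is nonincreasing, as a maximum of nonincreasing functions. Moreover:
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item If $r\leq\theta+\gamma$, every maximizer of $u(\cdot,r)$ on $B$ is at most $\alpha(\theta)$.
\item If $\theta\leq r\leq r'$, then $u(q(r),\theta)\geq u(q(r'),\theta)$ and $u(q(r),\theta)\geq u(b,\theta)+d(r)$.
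\item If $\theta\leq x$, then $u(b,\theta)\geq u(\bar a,\theta)+g(b)$.
\end{enumerate}
For (F1), a maximizer above $\alpha(\theta)$ would imply $\alpha(\theta)\in B$ and contradict~\eqref{e:bias}. For (F2), note first that $q(r)\leq q(r')$. Otherwise $q(r)$ would be strictly better than $q(r')$ in state $r$, and hence in state $r'$. Both (F2) and (F3) now follow from increasing differences.

\emph{Step 2: the case $g(b)=0$.} Here $m=x$. Put $\phi_x(r)=q(r)$ for $r<x$ and $\phi_x(r)=\bar a$ for $r\geq x$. In a state $\theta<x$, the truth obtains a best action in $B$ at no cost. By (F3) it is optimal, and by (F1) it satisfies (b).

\emph{Step 3: the case $g(b)>0$.} Here $m<x$. Let $L=\{\theta:\alpha(\theta)<b\}$, a subset of $(-\infty,x)$. If $L$ is empty, put $\ell=-\infty$ and $\delta=g(b)$. Otherwise put $\ell=\sup L+\gamma/2$. By (F1), $b$ is not a maximizer on $B$ in any state $r\leq\ell$. Hence $q(r)<b$ for $r\leq\ell$, and also $\ell<x$ and $d(\ell)>0$. In this case put $\delta=\min\{g(b),d(\ell)\}$.

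Choose a grid $\Gamma\subset\mathbb R\setminus\{m\}$ with finitely many points in each bounded interval. Make it so fine that, for every $\theta$, the smallest grid point $\theta^+\geq\theta$ satisfies
\[
\theta^+\leq\theta+\gamma/2\qquad\text{and}\qquad C(\theta^+,\theta)<\delta .
\]
This is possible because $C$ is uniformly continuous on compact sets. Put
\[
D=\Gamma\cap(-\infty,\max\{m,\ell\}],\qquad
\phi_x(r)=\begin{cases} q(r)&\text{if } r\in D,\\ b&\text{if } r=m,\\ \bar a&\text{otherwise.}\end{cases}
\]

Fix $\theta<x$. Since costs diverge, $W(\cdot,\theta)$ attains a maximum on $D\cup\{m\}$. This maximum is at least $u(\bar a,\theta)$. Indeed, if $\theta^+<m$, then $\theta^+\in D$, and (F2) and (F3) give $W(\theta^+,\theta)>u(b,\theta)-\delta\geq u(\bar a,\theta)$. If $\theta^+>m$, then either $m\leq\theta<x$ or $\theta<m<\theta^+$. In both cases $C(m,\theta)\leq g(b)$, so (F3) gives $W(m,\theta)\geq u(\bar a,\theta)$. Every maximizer on $D\cup\{m\}$ therefore satisfies (a).

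If $\theta\notin L$, each such maximizer induces an action at most $b\leq\alpha(\theta)$. If $\theta\in L$, then $\theta^+\leq\ell$, so $\theta^+\in D$ and
\[
W(\theta^+,\theta)>u(b,\theta)+d(\ell)-\delta\geq W(m,\theta).
\]
By (F2), $\theta^+$ is also at least as good as every larger point of $D$. So some maximizer lies in $D$ and does not exceed $\theta^+$. It satisfies (b) by (F1).

\emph{Step 4: states $\theta\geq x$.} In both constructions, a report with $\phi_x(r)\neq\bar a$ has $r<x$ and $\phi_x(r)\leq b$, and $\phi_x(r)=b$ requires $r\leq m$. Thus $g(\phi_x(r))\leq C(r,x)$. For $\theta\geq x$, such a report yields
\[
W(r,\theta)-u(\bar a,\theta)\leq g(\phi_x(r))-C(r,x)\leq0 .
\]
Hence $\rho(x,\theta)=\theta$ is optimal. It induces $\bar a\leq\alpha(\theta)$, which completes (a)--(c).

\emph{Step 5: the equilibrium.} The receiver chooses $\phi_{r_s}(r_t)$, where $r_s$ and $r_t$ are the reports at turns $s$ and $t$. At turn $t$, sender $k$ reports $\rho(r_s,\theta)$. All other turns are truthful after every history. By (c), the profile is efficient. Turn $t$ is optimal by (a). Turn $s$ is optimal by (b), (c) and~\eqref{e:bias}. The other turns affect neither the action nor later reports. These statements hold for any beliefs, so the profile is a PBE.

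A coalition in $S^+$ cannot raise the action, by (b). If a coalition in $S^-$ deviates, then $r_s=\theta$. The action changes only if $k$ takes part, and he cannot gain, by (a) and (c).
\end{proof}

\subsection{Complete characterization}

For agendas, there is exactly one alternative to a right of reply.

\begin{proposition}[Agendas]\label{p:agenda}
Consider an agenda, and suppose that it hears both camps or that $A$ is finite. It has an efficient strong PBE if and only if it grants a right of reply or every dispute can be settled.
\end{proposition}
\begin{proof}
Without a right of reply, each sender sees only reports of his own camp, so every dispute is hidden. Given Propositions~\ref{p:nec} and~\ref{p:reply}, it remains to construct an equilibrium when there is no right of reply and every dispute can be settled. By Corollary~\ref{c:finite}, both camps are then heard.

Call a camp \emph{unanimous at $x$} if all its reports equal $x$. If $S^+$ is unanimous at $x$ and $S^-$ at $y$, the receiver chooses a settlement when $(x,y)$ is a dispute, and $\alpha(y)$ when it is not. If exactly one camp is unanimous, at $w$, she chooses $\alpha(w)$. Otherwise she chooses any action.

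Fix $\theta$ and write $a_x=\beta(h(x,\theta))$. For every $x\neq\theta$,
\begin{equation}\label{e:veto}
u_j(a_x,\theta)-n_jC_j(x,\theta)\leq u_j(\alpha(\theta),\theta)\quad\text{for some speaker } j\in S^+ .
\end{equation}
This follows from~\eqref{e:bias} if $a_x\leq\alpha(\theta)$. Otherwise $(x,\theta)$ is a dispute, and it follows from~\eqref{e:sp}. The analogous statement holds for $S^-$, because $\beta(h(\theta,y))<\alpha(\theta)$ only if $(\theta,y)$ is a dispute. The rest of the construction is the same for both camps, and we give it for $S^+$.

For $x\neq\theta$, call a turn of $j\in S^+$ \emph{$x$-ready} if it observes all earlier turns of $S^+$ and
\[
u_j(a_x,\theta)-nC_j(x,\theta)>u_j(\alpha(\theta),\theta),
\]
where $n$ counts the turns of $j$ from this one on. A sender reports $x$ if the current turn and all later turns of $S^+$ are $x$-ready, and all earlier reports of $S^+$ equal $x$. If there is no such $x$, he reports $\theta$. By~\eqref{e:veto}, no $x$ qualifies at the camp's first turn. So the strategy is well defined and play is truthful.

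Each sender believes that every report he has not observed equals $\theta$. This respects Bayes' rule. The strategies prescribe a lie only after a deviation within the same camp, and only at a turn that all later turns of that camp observe.

Consider sender $j\in S^+$ at turn $t$. He expects $S^-$ to be unanimous at $\theta$. Telling the truth from now on yields $\alpha(\theta)$ at no further cost. Only a plan that makes $S^+$ unanimous at some $x\neq\theta$ can do better. When the strategy prescribes $x$, following it is the only such plan, and it does better than the truth.

Conversely, suppose that such a plan does better than the truth. Then $j$ believes that all earlier reports of $S^+$ equal $x$. So he has observed them, and $t$ is $x$-ready. His subsequent turns are also $x$-ready, up to the next turn of another member of $S^+$. That member, if there is one, reports $x$ only if all the camp's turns from his own onward are $x$-ready. Hence the strategy prescribes $x$ at $t$. This proves sequential rationality.

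Finally, suppose that a coalition in $S^+$ gains. The other camp sees nothing and remains truthful, so $S^+$ must be unanimous at some $x\neq\theta$. The sender in~\eqref{e:veto} does not gain, so he is outside the coalition. But his first turn is not $x$-ready, so he does not report $x$ there. This is a contradiction.
\end{proof}

Corollary~\ref{c:finite} and Proposition~\ref{p:agenda} together give uniqueness without minimality.

\begin{corollary}\label{c:two}
Suppose that there are two actions or, more generally, that $A$ is finite and liability is limited. An agenda has an efficient strong PBE if and only if it grants a right of reply, that is, if and only if deleting all but two suitable turns leaves public advocacy.
\end{corollary}

With richer actions, the second branch of Proposition~\ref{p:agenda} matters. Let $A=[0,1]$, let $\alpha(\theta)$ be the action nearest to $\theta$, and let two senders have
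\[
u_1=-(a-\theta-\lambda_1)^2,\qquad u_2=-(a-\theta+\lambda_2)^2,\qquad C_j=\kappa(r-\theta)^2,
\]
with $\lambda_1,\lambda_2,\kappa>0$. Public advocacy always works. Private consultation works if and only if $\lambda_1+\lambda_2\leq1/2$, whatever $\kappa$ is. This matches the cheap-talk cutoff in \citet{B02}.

To verify the cutoff, note that the actions violating~\eqref{e:sp} or~\eqref{e:sm} lie in two open intervals of lengths $2\lambda_1$ and $2\lambda_2$. These cannot cover $[0,1]$ when $\lambda_1+\lambda_2\leq1/2$. Otherwise, pick $w\in(0,1)\cap(1-2\lambda_1,2\lambda_2)$ and consider the dispute $(w+\varepsilon,w-\varepsilon)$. Every $a\geq w$ gives sender~1 a gross gain of at least $\varepsilon(w+2\lambda_1-1-\varepsilon)$. For small $\varepsilon$ this exceeds his cost $4\kappa\varepsilon^2$. Symmetrically, every $a\leq w$ rewards sender~2.

In a general protocol, some disputes may be hidden and others not, and who notices a lie may depend on its content. Even so, Proposition~\ref{p:nec} identifies the only obstacle.

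\begin{proposition}[All protocols]\label{p:all}
A protocol has an efficient strong equilibrium if and only if every hidden dispute can be settled.
\end{proposition}
\begin{proof}
Only sufficiency remains. Let $G_j(\theta)$ be the maximum of $u_j(a',\theta)-u_j(a,\theta)$ over $a'\geq a$ if $j\in S^+$, and over $a'\leq a$ if $j\in S^-$. It is nondecreasing in $\theta$ in the first case and nonincreasing in the second. Put
\[
R(\theta)=\{r: C_j(r,\theta)\leq G_j(\theta)\text{ for some } j\in S\},\qquad R^2(\theta)=\bigcup_{w\in R(\theta)}R(w).
\]
Then $\theta\in R(\theta)\subseteq R^2(\theta)$. Each $G_j$ is bounded on bounded sets, and costs are monotone and diverge. So $R$ maps bounded sets to bounded sets, and $R^2(\theta)$ is bounded.

Choose an \emph{alarm} $e_j(\theta)\notin R^2(\theta)$, above $\theta$ if $j\in S^+$ and below $\theta$ if $j\in S^-$, so that $e_j$ is injective. For instance, add a suitable integer to $1/(1+\exp(-\theta))$. In state $\theta$, sender $j$ reports $\theta$ at views expected at $\theta$, and $e_j(\theta)$ at all other views.

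Say that a possibly empty set $J$ \emph{explains} a terminal history $z$ at $\theta$ if the senders outside $J$ follow their state-$\theta$ strategies along $z$, and the reports of each $j\in J$ cost at most $G_j(\theta)$ in total in state $\theta$. Let $Y(z)$ be the set of states at which a subset of $S^+$ explains $z$. Let $X(z)$ be the set of states at which a subset of $S^-$ does.

\emph{Step 1. Let $x\in X(z)$, $y\in Y(z)$ and $x>y$. Then $z=h(x,y)$, the views of $S^+$ are expected at $x$, and those of $S^-$ are expected at $y$. Any $J\subseteq S^+$ that explains $z$ at $y$ contains all speakers of $S^+$, and likewise for $S^-$ at $x$.}

Since $x\in X(z)$, each report of $j\in S^+$ is $x$ or $e_j(x)$. A member of $J$ cannot have reported $e_j(x)$, because
\[
C_j(e_j(x),y)\geq C_j(e_j(x),x)>G_j(x)\geq G_j(y).
\]
Suppose that some $j\in S^+\setminus J$ speaks. His report lies in both $\{x,e_j(x)\}$ and $\{y,e_j(y)\}$. Since $y<x<e_j(x)$ and $e_j$ is injective, it is $x=e_j(y)$. An alarm in state $y$ occurs only after play has left $h(y)$. This requires a report by a member of $J$, which must be $x$. Thus $e_j(y)=x\in R(y)$, a contradiction. So all speakers of $S^+$ belong to $J$ and report $x$. They follow their state-$x$ strategies without raising an alarm, so their views are expected at $x$. The argument for $S^-$ is symmetric.

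\emph{Step 2. If, in addition, $z$ is not truthful, then $X(z)=\{x\}$ and $Y(z)=\{y\}$.}

Both camps speak in $z$, so Step~1 gives $y\in R(x)$. Suppose that $y'\in Y(z)$ and $y'\neq y$. A speaker $k\in S^-$ follows his state-$y'$ strategy, so $y=e_k(y')$. Play therefore left $h(y')$ through a report by the explaining subset of $S^+$. That report is $x$, so $x\in R(y')$. Hence $e_k(y')\in R^2(y')$, a contradiction. The argument for $X(z)$ is symmetric.

\emph{Step 3: the decision rule.} Distinguish three cases.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $z=h(\theta)$, put $\beta(z)=\alpha(\theta)$.
\item If $z$ is not truthful and $X(z)\times Y(z)$ contains a dispute, then that dispute is unique and hidden by Steps~1 and~2. Let $\beta(z)$ settle it.
\item Otherwise $\alpha(x)\leq\alpha(y)$ for all $x\in X(z)$ and $y\in Y(z)$. Since $A$ is compact, we can choose $\beta(z)\in A$ weakly above all of $\alpha(X(z))$ and weakly below all of $\alpha(Y(z))$.
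\end{enumerate}

The profile is efficient. Suppose that $J\subseteq S^+$ gains in state $y$ by producing $z$. Then $\beta(z)>\alpha(y)$ and $J$ explains $z$ at $y$. This excludes case~(iii). In the other two cases there is an $x\in X(z)$ such that $(x,y)$ is a dispute; when $z=h(x)$, the empty set explains $z$ at $x$. By Step~1, this dispute is hidden and $z=h(x,y)$.

In case~(ii), $\beta(z)$ settles it by construction. In case~(i), $S^-$ has no speaker, so the settlement that exists by assumption must be $\alpha(x)=\beta(z)$. By~\eqref{e:sp}, some speaker of $S^+$ does not gain. By Step~1 he belongs to $J$, a contradiction. Coalitions in $S^-$ are treated symmetrically.
\end{proof}

The alarms in this proof need not be sequentially rational. Propositions~\ref{p:reply} and~\ref{p:agenda} replace them with credible behavior in agendas, and Appendix~\ref{a:adapt} does so in a broad class of adaptive protocols. Appendix~\ref{a:ex} shows that this cannot be done in every protocol: Proposition~\ref{p:all} becomes false if ``strong equilibrium'' is replaced by ``strong PBE.''

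\section{Discussion}\label{s:disc}

Strong equilibrium guards against all joint deviations, including those that the deviators would themselves abandon. This strengthens the existence results, but it might seem to weaken the negative ones. With two actions, however, any profitable deviation can be made as nearly self-enforcing as one likes.

\begin{proposition}[Nearly self-enforcing collusion]\label{p:eps}
Suppose that there are two actions and that an efficient profile is not strong. Then there are a state, a coalition $J$ and an $\eta>0$ with the following property. For every $\varepsilon>0$, $J$ has a deviation that raises each member's payoff by at least $\eta$, and from which no nonempty subset of $J$ can deviate so that each of its members gains more than $\varepsilon$.
\end{proposition}
\begin{proof}
Take a profitable deviation by $J$ in state $\theta$. Let $\eta$ be the smallest gain and $z$ the resulting history. Let the members \emph{replay} $z$: at a view that occurs along $z$, each makes the report he made there, and elsewhere he tells the truth. This reproduces $z$. A view cannot occur twice in one play. So whatever others do, a member who replays $z$ pays no more than he does in $z$.

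Suppose that a subset of $J$ can deviate further, with each of its members gaining more than $\varepsilon$. The action must stay the same, since under $\alpha(\theta)$ nobody exceeds his efficient payoff. Hence no member of $J$ pays more than before, and the total cost of $J$ falls by more than $\varepsilon$. Replace $z$ with the new history and repeat. Costs are nonnegative, so the process ends.
\end{proof}

With two actions, the characterizations are therefore unchanged if only collusion of this nearly self-enforcing kind is feared. The tolerance $\varepsilon$ cannot be set to zero, as the next result shows.

Recall the definition of \citet{BPW87}, applied here in each state. With one player, a strategy is coalition-proof if it is optimal. With more, a profile is \emph{self-enforcing} if its restriction to each proper coalition is coalition-proof when the other strategies are held fixed. It is \emph{coalition-proof} if it is self-enforcing and no self-enforcing profile makes all players strictly better off. Self-enforcing profiles are Nash equilibria. By induction on coalition size, a Nash equilibrium is thus coalition-proof if no profitable joint deviation is a Nash equilibrium among the deviators.

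\begin{proposition}[Private consultation]\label{p:private}
In the binary model, let $N$ senders report once and simultaneously. An efficient coalition-proof PBE exists whenever $N\geq3$, for any biases. One also exists when $N=2$ and both senders belong to $S^-$.
\end{proposition}
\begin{proof}
Let $N\geq3$. Some camp has at least two members. Suppose it is $S^+$; otherwise exchange the two actions, and the roles of negative and nonnegative numbers. The receiver chooses $a^-$ if and only if at least $N-1$ reports equal the same negative number. No single sender can change the action, so truthful reporting is an efficient PBE.

If $\theta\geq0$, the camp $S^-$ is too small to obtain $a^-$. If $\theta<0$, a profitable deviation induces $a^+$ and includes a liar. Let him move to a report strictly between his lie and $\theta$ that differs from all the other reports. The action remains $a^+$: any $N-1$ equal negative reports would have to come from the others, and would already have induced $a^-$. His cost falls, so the deviation was not a Nash equilibrium among the deviators.

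If $N=2$ and $S=S^-$, let the receiver choose $a^-$ if and only if both reports are negative. Truthful reporting is a PBE. A profitable deviation requires $\theta\geq0$ and two negative reports. Either sender then gains by halving his report.
\end{proof}

This contradicts Proposition~2 of \citet{V26}, which states that no efficient PBE of a simultaneous protocol is coalition-proof. For like-biased senders, the argument there examines one particular decision rule. For three or more senders with opposed biases, it selects a cheapest persuasive profile of reports, which need not exist. Difficulties with coalition-proofness in infinite games are known from \citet{KM92}, and \citet{J92} criticizes mechanisms that rely on endless chains of improvements. Proposition~\ref{p:private} is accordingly a reason to adjust the definition, and offers little practical support for private consultation. Corollary~\ref{c:two} and Proposition~\ref{p:eps} establish the intended conclusion for every agenda.

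Several limits remain. The analysis uses pure strategies, deterministic protocols and additive costs, and it does not exclude inefficient equilibria. Proposition~\ref{p:eps} is proved only for two actions. For agendas that hear a single camp when $A$ is infinite, Proposition~\ref{p:all} decides whether an efficient strong equilibrium exists, but its sequential rationality is left open.

\section{Concluding remarks}\label{s:conc}

To evaluate a protocol, it is enough to examine the plays in which each camp insists on one version of the facts. In each such play, either somebody must notice the disagreement or the receiver must have an action that deters both sides. With two actions, no action deters both sides in close cases. Adding advisers, rounds or exchanges among allies to an agenda then cannot replace a single reply to an opponent. That one reply is enough for every action set considered here.

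\appendix
\section{Appendix}

\subsection{Adaptive protocols}\label{a:adapt}

In the binary model, say that report $r$ \emph{recommends} $\alpha(r)$. A protocol is \emph{recommendation-based} if two conditions hold. First, each message consists of a label and some earlier reports that the sender has neither made nor seen. Second, whether to stop, whom to call, which label to send and which reports to forward depend only on the sequence of recommendations so far.

An example is an appeal procedure that calls an opponent only when the first sender recommends his own favored action. No report is disclosed, yet no dispute is hidden, because being called is informative.

\begin{proposition}[Adaptive protocols]\label{p:adapt}
In the binary model, a recommendation-based protocol has an efficient strong PBE if and only if no dispute is hidden.
\end{proposition}
\begin{proof}
Say that $S^+$ favors $a^+$ and $S^-$ favors $a^-$. The \emph{outline} of a view replaces each report in it with its recommendation. A view of $j$ is \emph{ordinary} if its outline arises when everybody recommends $j$'s favored action. All disputes produce the same outlines. Along $h(x,y)$, a view is expected at its owner's claim exactly when it is ordinary. So either all disputes are hidden or none is. In the first case, Proposition~\ref{p:nec} and Corollary~\ref{c:finite} exclude an efficient strong equilibrium. Assume the second.

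Let $m_j$ solve $C_j(m_j,0)=|\Delta_j(0)|$, with $m_j>0$ on $S^+$ and $m_j<0$ on $S^-$. A report of $j$ is \emph{conclusive} if it is at least $m_j$ in the first case, or at most $m_j$ in the second. This is the standard of proof in \citet{V26}. Say that $j$ is \emph{in the right} if he favors $\alpha(\theta)$. By monotonicity of $\Delta_j$ and $C_j$, his cheapest conclusive report then costs at most his gain from the favored action. When he is not in the right, every conclusive report costs at least that gain.

A move is \emph{regular} if it is made at an ordinary view and recommends the mover's favored action. A history is \emph{open} if all its moves are regular. No terminal history is open, since otherwise disputes would be hidden. The receiver looks at the first irregular move. She chooses the mover's favored action if his report is conclusive, and the other action otherwise. Senders tell the truth, with one exception. A sender in the right makes his cheapest conclusive report at any view that is not ordinary and is compatible with an open history.

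Take $\theta<0$; the other case is symmetric. If all reports recommend $a^-$, then all moves of $S^-$ are regular, and the first irregular move is an inconclusive report from $S^+$. The action is $a^-$, so the profile is efficient. As long as $S^-$ follows its strategies, an open history can end in $a^+$ only through a conclusive report from $S^+$. Its author has deviated and does not gain. Hence the profile is strong. Since the action is already fixed after any history that is not open, the truth is also optimal for members of $S^+$ after every history.

It remains to check a member of $S^-$. At an ordinary view, he believes that all reports so far recommend $a^-$ and that the unobserved ones equal $\theta$. His strategy then yields $a^-$ at no further cost. At a view that is not ordinary but is compatible with an open history, he believes in such a history. His move then decides the action, and the cheapest conclusive report is optimal. This belief respects Bayes' rule: his earlier moves, if any, were regular, so he had assigned probability zero to the present view. At all other views the action is already fixed, and the truth is optimal under any belief.
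\end{proof}

\subsection{Arbitrary mediators and sequential rationality}\label{a:ex}

The following protocol has an efficient strong equilibrium but no efficient strong PBE. Take the binary model with $A=\{0,1\}$, costs $|r-\theta|$, and
\[
u_1=a,\qquad u_2=-a,\qquad u_3=(1+2\theta)a .
\]
Thus $S^+=\{1,3\}$ and $S^-=\{2\}$. Put $c=1/10$. The senders speak once, in the order of their indices. Sender~2 learns only which of $(-\infty,-c]$, $(-c,c)$ and $[c,\infty)$ contains $r_1$. Sender~3 learns only whether $-c<r_2<0\leq r_1$. A dispute $(x,y)$ is noticed by sender~2 if $y\leq-c$, and by sender~3 otherwise. None is hidden, so Proposition~\ref{p:all} gives an efficient strong equilibrium.

Suppose that there is an efficient strong PBE. First, $\beta(0,-c,0)=1$. Otherwise sender~2 would gain in state $0$ by reporting $-c$, which sender~3 would not notice.

Next, let $r_1\in(-c,c)$ and $y\in(-c,0)$. If $\beta(r_1,y,r_3)=1$, then $|r_3-y|\geq1+2y$. Otherwise senders~1 and~3 would gain in state $y$, unnoticed by sender~2. It follows that
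\[
|r_3+c|\geq 1+2y-(y+c)>1-2c .
\]
In state $-c$, such a report is strictly worse for sender~3 than the truth under any belief, so he never makes it.

Now let the state be $-c$, and let sender~2 learn that $r_1\in(-c,c)$. Every report $y\in(-c,0)$ secures action $0$, at a cost that can be made arbitrarily small. An optimal report must therefore cost nothing, so he reports $-c$. But then senders~1 and~3 can both report $0$ and obtain action $1$. They gain $1-c$ and $1-3c$, respectively, which is a contradiction.

\end{document}
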